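\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bI}{\mathbb I}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\co}{\mathcal O}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\an}{\Q_p\text{-}\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
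\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\unr}{unr}

\begin{document}
\title{A short proof of local-global compatibility for $\cL$-invariants of $\GL_2/F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding proved that the completed cohomology of quaternion Shimura curves contains the locally
analytic representations which encode the Fontaine--Mazur $\cL$-invariants of a non-critical
semi-stable Galois representation. We give a short proof of his theorem, in all weights and under
the same hypotheses. It uses no eigenvariety, no Jacquet--Emerton functor and no global
triangulation theorem. Instead, a Hecke operator of rank one cuts a two-dimensional Galois
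representation over a disc directly out of the cohomology.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $F$ be a totally real field with a single place $\wp$ above $p$. Put $L:=F_\wp$ and
$G:=\GL_2(L)$. Let $B$ be a quaternion division algebra over $F$, split at $\wp$ and at exactly one
real place. Write $\wt H=\wt H^1(K^p,E)$ for the completed cohomology of its Shimura curves, with
tame level $K^p$ and coefficients in a large finite extension $E$ of $\Q_p$. A two-dimensional
representation $\rho$ of $\Gal_F$ occurring in the cohomology of these curves has a system of Hecke
eigenvalues $\lambda$, and it determines a Banach representation of $G$:
\[
\widehat\Pi(\rho):=\Hom_{\Gal_F}\big(\rho,\wt H[\lambda]\big).
\]

Suppose that $\rho_\wp:=\rho|_{\Gal_L}$ is semi-stable, non-crystalline and non-critical. It is
then described by its weights $(\ul k,w)$, a Frobenius eigenvalue $\alpha$, and its Fontaine--Mazur
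invariants $\ul\cL=(\cL_\sigma)_{\sigma:L\to E}$. The locally algebraic vectors of
$\widehat\Pi(\rho)$ form $r\geq1$ copies of a twisted Steinberg representation
$\St(\ul k,w;\alpha)$, which does not depend on $\ul\cL$. Breuil \cite{Br04} and Schraen \cite{Sch}
enlarged it to a locally analytic representation $\Sigma(\ul k,w;\alpha;\ul\cL)$ which determines
$\ul\cL$. We reprove the main theorem of Ding's paper \cite{Di1}, whose analogue for modular curves
is due to Breuil \cite{Br10}.

\begin{theorem}[cf.\ Thm.~\ref{thm:main}]\label{thm:intro}
Assume that $\rho$ is residually absolutely irreducible. Then every morphism
$\St(\ul k,w;\alpha)\to\widehat\Pi(\rho)$ extends in exactly one way to
$\Sigma(\ul k,w;\alpha;\ul\cL)$, and these extensions give a continuous injection
\[
\Sigma(\ul k,w;\alpha;\ul\cL)^{\oplus r}\hookrightarrow\widehat\Pi(\rho)_{\an}.
\]
\end{theorem}

As in \cite{Di1}, we deform $\rho$ in the weight direction and recover $\ul\cL$ as a derivative.
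To do this, \cite{Di1} builds an eigenvariety from the Jacquet--Emerton functor, equips it with
Galois representations through pseudo-characters, triangulates them globally, and shows that the
eigenvariety is \'etale over weight space. It then applies an adjunction theorem in families,
Zhang's formula \cite{Zh}, and a computation of locally analytic extension groups. None of these
steps is used here. The proof runs as follows.

A map from a locally analytic principal series to $\wt H$ is an eigenvector of an explicit compact
operator $U$ (Lem.~\ref{lem:adj}). By Riesz theory, a generalized eigenspace $X$ of $U$ and of
commuting Hecke operators deforms to a free module $M$ over a one-dimensional disc of weights. This
module already carries an action of $\Gal_F$. Its crystalline periods at classical weights
propagate to the whole disc by semicontinuity (Prop.~\ref{prop:family}). We use this construction
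twice.
\begin{itemize}
\item At a companion weight, a non-zero $X$ would give a period of $\rho_\wp$ which
non-criticality forbids. Hence the eigenspace attached to $\rho$ is classical.
\item At the weight of $\rho$, we add a Hecke operator which has rank one on the tame part of the
automorphic representation. Then $X\cong\rho$, so $M$ has rank two and $U$ is a scalar on $M$ by
Schur's lemma. This replaces the \'etaleness theorem. The derivative of the scalar is computed by
Kummer theory, and the first-order part of $M$ consists of the required maps.
\end{itemize}

Several ingredients are borrowed. Lem.~\ref{lem:adj} is the rank one case of the presentation of
principal series by Kohlhaase and Schraen \cite{KS}. Gehrmann and Rosso \cite{GR} first applied that
presentation to $\cL$-invariants, and theirs is the closest work after \cite{Di1}. They treat
Darmon-style invariants with trivial coefficients, and they rely on the \'etaleness of an
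eigenvariety, as does the recent extension \cite{BGW}. Our Banach modules are a form of the
overconvergent homology of Ash and Stevens \cite{AS}; see \cite{Fu,Ta} for its relation to completed
cohomology. The interpolation of periods, and its use against companion forms, go back to Kisin
\cite{Ki}. The semicontinuity argument is the starting point of \cite[\S6.3]{KPX}. The derivative
formula is due to Greenberg--Stevens, Colmez and Zhang \cite{GS,Co,Zh}, and the proof we include
follows the cup product method of \cite{GS,Po,Di2}. Our contribution is the use of the single
family $M$, cut down to rank two, in place of the eigenvariety and the theory built on it.

Related results are proved in \cite{Di2} for critical $\rho_\wp$, in \cite{Di3} for $\GL_n$ by
patching, and in \cite{Sp} for parallel weight two by ordinary methods. The results we quote are
stated in \S\ref{sec:not}, \S\ref{sec:coh}, \S\ref{sec:fam} and \S\ref{sec:rep}. No result proved
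in \cite{Di1} is used.

\section{Notations and preliminaries}\label{sec:not}
Let $\co$ be the ring of integers of $L$, $\varpi$ a uniformizer, $q=p^{d_0}$ the order of the
residue field, and $L_0$ the maximal unramified subfield. Let $\Sigma_\wp$ be the set of the
$d=[F:\Q]$ embeddings $L\to E$. Sums and products over $\sigma$ run over $\Sigma_\wp$. Maps between
topological representations are continuous and $E$-linear, and $E[\epsilon]$ is the ring of dual
numbers.

We take $v_p(p)=1$ and $\log p=0$. The space $\Hom(L^\times,E)$ of continuous additive characters
has as a basis $v_p$ and the $\log_\sigma:=\sigma\circ\log$. Let $\unr(a)$ be the unramified
character with value $a$ at $\varpi$. Uniformizers correspond to geometric Frobenius elements, so
the cyclotomic character is $\chi_{\cyc}=\unr(q^{-1})\prod\sigma$. A character
$\unr(a)\prod\sigma^{-h_\sigma}$ with $h_\sigma\in\Z$ is called \emph{spherically algebraic}.

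Let $T$ and $\ol B$ be the diagonal and lower triangular subgroups of $G$. Let $I\subset\GL_2(\co)$
be the group of matrices which are upper triangular modulo $\varpi$, and put
$K:=\{g\in\SL_2(\co)\mid g\equiv1\bmod2\varpi\}$. We identify the centre of $G$ with $L^\times$.
For integers $k_\sigma\geq2$ of the same parity as $w$, put
\[
W(\ul k,w):=\bigotimes_\sigma\big(\Sym^{k_\sigma-2}E^2\otimes{\det}^{h_\sigma}\big)^\sigma,
\qquad h_\sigma:=\frac{w-k_\sigma+2}{2}.
\]
As in \cite{Di1}, the level $K^p\GL_2(\co)$ is neat. Let $\cH(K^p)$ be the full Hecke algebra over
$E$ of level $K^p$, which need not be commutative. Let $\cH^p$ be the central subalgebra generated
by the operators $T_{\mathfrak l},S_{\mathfrak l}$ at the places $\mathfrak l\nmid p$ where $B$ is
split and $K^p$ is maximal. Finally, $H^1(K^p,W)$ is the direct limit, over the levels at $p$, of
the \'etale $H^1$ of the Shimura curves over $\ol F$ with coefficients in $W$.

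\begin{hypothesis}\label{hyp}
Throughout, $\rho:\Gal_F\to\GL_2(E)$ satisfies the following conditions.
\begin{enumerate}
\item It occurs in $H^1(K^p,W(\ul k,w))$, and its reduction $\ol\rho$ is absolutely irreducible.
\item $\rho_\wp$ is semi-stable and non-crystalline. We write $\alpha$ for the eigenvalue of
$\varphi^{d_0}$ on $\Ker N\subset D_{\st}(\rho_\wp)$; the other eigenvalue is $q\alpha$.
\item (Non-criticality.) For every $\sigma$, the line $\Fil^{h_\sigma+1}$ in the $\sigma$-component
of $D_{\mathrm{dR}}(\rho_\wp)$ differs from the line defined by $\Ker N$.
\end{enumerate}
\end{hypothesis}
With $\St$ the smooth Steinberg representation, we set
\begin{gather*}
\delta_\rho:=\unr(\alpha)\prod\sigma^{-h_\sigma},\qquad
\omega:=\unr(\alpha^2)\prod\sigma^{-w},\\
V:=(\unr(\alpha)\circ\det)\otimes W(\ul k,w)^\vee,\qquad
\St_\rho:=\St(\ul k,w;\alpha):=\St\otimes V.
\end{gather*}

\subsection*{$(\varphi,\Gamma)$-modules}
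For an affinoid $E$-algebra $R$, let $\cR_R$ be the Robba ring of $L$ with coefficients in $R$. We
use three general facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} There is an exact tensor functor $D_{\rig}$, compatible with base change, from
continuous representations of $\Gal_L$ on finite projective $R$-modules to
$(\varphi,\Gamma)$-modules over $\cR_R$. A continuous character $\delta:L^\times\to R^\times$
defines a module $\cR_R(\delta)$ of rank one, equal to $D_{\rig}(\delta)$ if $\delta$ is a Galois
character \cite[Thm.~2.2.17, Constr.~6.2.4]{KPX}. For $R$ finite over $E$, the functor $D_{\rig}$
preserves cohomology \cite{Liu}.
\item\label{P2} The cohomology of a $(\varphi,\Gamma)$-module over $\cR_R$ is computed, compatibly
with base change, by a complex $C^0\to C^1\to C^2$ of finite projective $R$-modules
\cite[Thm.~4.4.3, Thm.~4.4.5]{KPX}.
\item\label{P3} $D_{\st}$ is an exact tensor equivalence between semi-stable
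$(\varphi,\Gamma)$-modules over $\cR_E$ and filtered $(\varphi,N)$-modules, not necessarily
admissible \cite{Be}. It sends $\cR_E(\unr(a)\prod\sigma^{-m_\sigma})$ to the object of rank one
with $\varphi^{d_0}=a$ and filtration jumps $m_\sigma$.
\end{enumerate}
Let $\varrho$ be semi-stable. By \ref{P3}, a non-zero map
$\cR_E(\unr(a)\prod\sigma^{-m_\sigma})\to D_{\rig}(\varrho)$ exists if and only if
$D_{\st}(\varrho)^{N=0,\varphi^{d_0}=a}$ contains a $\varphi$-stable free $L_0\otimes E$-module of
rank one whose $\sigma$-component lies in $\Fil^{m_\sigma}$ for all $\sigma$. When applying
$D_{\rig}$ to a representation of $\Gal_F$, we first restrict it to $\Gal_L$.

\section{Completed cohomology of quaternion Shimura curves}\label{sec:coh}
\subsection{Generalities}
The space $\wt H$ is a unitary admissible Banach representation of $G$, with commuting actions of
$\Gal_F$ and $\cH(K^p)$ \cite{Em}. Its localization $\wt H_{\ol\rho}$ at the Hecke eigenvalues of
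$\ol\rho$ is a direct summand. We need the following standard results, in the normalizations of
\cite{Di1}. In them, $W=W(\ul k',w')$ is any weight and $h'_\sigma=(w'-k'_\sigma+2)/2$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For an open pro-$p$ subgroup $K'$ of $\GL_2(\co)$, one has
$\wt H_{\ol\rho}|_{K'}\cong\cC(K'/Z',E)^{\oplus m}$ for some $m$. Here $\cC$ denotes continuous
functions, and $Z'$ is the closure of the image of $F^\times\cap K^pK'$ in $K'$
\cite[Cor.~5.8]{New}.
\item\label{H2} The smooth vectors of $\wt H_{\ol\rho}\otimes W$ are $H^1(K^p,W)_{\ol\rho}$. The
locally algebraic vectors of $\wt H_{\ol\rho}$ are
$\bigoplus_WH^1(K^p,W)_{\ol\rho}\otimes W^\vee$ \cite[Prop.~5.2, Thm.~5.3]{New}.
\item\label{H3} One has
$H^1(K^p,W)_{\ol\rho}\otimes\ol E=\bigoplus_\pi\rho_\pi\otimes\pi_\wp\otimes(\pi^p)^{K^p}$, a sum
over automorphic representations with $\dim\rho_\pi=2$ and $\pi_\wp$ irreducible of infinite
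dimension. Distinct summands, for the same or different $W$, have distinct $\cH^p$-eigenvalues. At
each place $\mathfrak l$ defining $\cH^p$, the space $\wt H$ is unramified and geometric Frobenius
is killed by $x^2-T_{\mathfrak l}x+|\co_F/\mathfrak l|S_{\mathfrak l}$. On $\rho_\pi$ this is its
characteristic polynomial \cite{Ca,JL}.
\item\label{H4} $\rho_{\pi,\wp}$ is potentially semi-stable with jumps $h'_\sigma$ and
$h'_\sigma+k'_\sigma-1$, and its Weil--Deligne representation corresponds to $\pi_\wp$ \cite{Sa}.
In particular, if $\pi_\wp$ is a quotient of the unnormalized smooth induction
$(\Ind_{\ol B}^G\unr(a)\otimes\unr(b))^\infty$, then $\rho_{\pi,\wp}$ is semi-stable,
$\varphi^{d_0}$ has eigenvalues $a$ and $qb$, and $a$ occurs on $\Ker N$. If $\rho_\pi=\rho$, then
$\pi_\wp=\St\otimes\unr(\alpha)\circ\det$.
\end{enumerate}

\subsection{Fixing the central character}
Let $H\subset\wt H_{\ol\rho}$ be the subspace on which $L^\times$ acts by $\omega$. Let
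$\lambda:\cH^p\to E$ be the eigensystem of $\rho$, and write $[\lambda]$ for the eigenspace. From
\ref{H2}--\ref{H4} we get
\begin{equation}\label{eq:class}
\Hom_G(V,H)=0,\qquad \Hom_G(\St_\rho,H[\lambda])=\rho\otimes Y,\qquad
\widehat\Pi(\rho)_{\mathrm{lalg}}=\St_\rho\otimes Y,
\end{equation}
where $Y:=\Hom_G(\St_\rho,\widehat\Pi(\rho))$ is an $E$-form of $(\pi^p)^{K^p}$ for the unique $\pi$
with $\rho_\pi=\rho$. Since $\pi^p$ is irreducible, $Y$ is an absolutely simple $\cH(K^p)$-module.
Put $r:=\dim Y$.

\begin{lemma}\label{lem:inj}
As a representation of $K$, the space $H$ is a direct summand of $\cC(K,E)^{\oplus m}$ for some $m$.
\end{lemma}
\begin{proof}
Put $Z_1:=1+2\varpi\co$ and apply \ref{H1} to $K\times Z_1$. The $\omega$-eigenspace of $Z_1$ in
$\wt H_{\ol\rho}$ is non-zero, so it is isomorphic to $\cC(K,E)^{\oplus m}$. Ray class groups are
finite and $F^\times$ acts trivially on $\wt H$, so some power $\varpi^n$ with $n\geq1$ acts as an
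element of $Z_1$. The finite index subgroup $\varpi^{n\Z}Z_1$ of $L^\times$ thus acts by scalars on
this eigenspace. Hence $H$ is a direct summand of it.
\end{proof}

\begin{lemma}\label{lem:JH}
Let $A$ be a Banach space and $X\subset\Hom(A,H)$ a finite-dimensional subspace, stable under
$\Gal_F$ and $\cH^p$ and killed by a power of $\Ker\lambda$. Then $X$ is a successive extension of
copies of $\rho$.
\end{lemma}
\begin{proof}
Filter $X$ by the powers of $\Ker\lambda$. By \ref{H3} and Chebotarev's theorem, the graded pieces
are killed by $g^2-\mathrm{tr}\rho(g)\,g+\det\rho(g)$ for all $g\in\Gal_F$. As $\rho$ is absolutely
irreducible of dimension two, any such module is a direct sum of copies of $\rho$ \cite{BLR}.
\end{proof}

\section{Families of principal series}
\subsection{Generalities}
Let $R$ be an affinoid $E$-algebra. We view the Tate algebra
$R\langle z_\sigma:\sigma\in\Sigma_\wp\rangle$ as a space of functions of $z\in\co$, through
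$z_\sigma=\sigma(z)$. We consider only characters $\delta:L^\times\to R^\times$ for which
$z\mapsto\delta(1+\varpi z)$ is a unit of this algebra. Put
\[
\bI(\delta):=\big(\Ind_{\ol B}^G\delta\otimes\omega\delta^{-1}\big)^{\an}.
\]
Write $\Phi(z)$ for the value of $\Phi\in\bI(\delta)$ at
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. Then
$g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)$ acts by
\begin{equation}\label{eq:action}
(g\Phi)(z)=(\omega\delta^{-1})(\det g)\,(\delta^2\omega^{-1})(g_1+g_3z)\,
\Phi\Big(\frac{g_2+g_4z}{g_1+g_3z}\Big).
\end{equation}
Extension by zero from $\co$ to $\bP^1(L)=\ol B\backslash G$ identifies $R\langle z_\sigma\rangle$
with a Banach representation $A_\delta\subset\bI(\delta)$ of $I$. It depends only on
$\delta|_{\co^\times}$.

Let $b$ run over representatives of $\co/\varpi$. Put
$\gamma_b:=\left(\begin{smallmatrix}\varpi&-b\\0&1\end{smallmatrix}\right)$, and define a compact
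$R$-linear operator $u_b$ on $A_\delta$ by $(u_b\Phi)(z):=\Phi(b+\varpi z)$ for $z\in\co$. Cutting
$\co$ into residue classes gives
\begin{equation}\label{eq:cut}
\delta(\varpi)\Phi=\sum_b\gamma_bu_b\Phi\qquad(\Phi\in A_\delta).
\end{equation}
For a Banach representation $A$ of $I$, put $S(A):=\Hom_I(A,H)$. For $f\in S(A_\delta)$ define
\[
(Uf)(\Phi):=\sum_b\gamma_bf(u_b\Phi).
\]
For $i\in I$ we have $i\gamma_b=\gamma_{b'}i_b$, with $i_b\in I$ and $b\mapsto b'$ a permutation.
Comparing supports in \eqref{eq:cut} gives $u_{b'}i=i_bu_b$, so $Uf\in S(A_\delta)$. The same
formula defines $U$ on $S(A')$ and $S(A_\delta/A')$ whenever $A'\subset A_\delta$ is closed and
stable under $I$ and the $u_b$. The operator $U$ commutes with $\Gal_F$ and $\cH(K^p)$.

\begin{lemma}\label{lem:adj}
Restriction to $A_\delta$ is a bijection
\[
\Hom_G(\bI(\delta),H)\xrightarrow{\ \sim\ }\{f\in S(A_\delta)\mid Uf=f\circ\delta(\varpi)\}.
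\]
\end{lemma}
\begin{proof}
The map is well defined by \eqref{eq:cut}. It is injective because the spaces $gA_\delta$ span
$\bI(\delta)$. Let $f$ belong to the right-hand side. The supports of the $gA_\delta$ are the balls
of $\bP^1(L)$, and the stabilizer of $\co$ is $IL^\times$. So $f_g:=gfg^{-1}:gA_\delta\to H$
depends only on the ball of $g$. This ball is the disjoint union of the balls of the $g\gamma_b$.
By \eqref{eq:cut}, the condition on $f$ says that $f_g$ is the restriction of
$\bigoplus_bf_{g\gamma_b}$ to $gA_\delta\subset\bigoplus_bg\gamma_bA_\delta$.

Start from the $q+1$ residue classes of $\bP^1(L)$ and subdivide repeatedly. The resulting direct
sums of spaces $gA_\delta$ have inductive limit $\bI(\delta)$, so the $f_g$ glue to a continuous map
$\bI(\delta)\to H$. After finitely many subdivisions, any ball breaks into balls which occur in this
process. The glued map therefore agrees with every $f_g$, and so it is $G$-equivariant.
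\end{proof}

To vary $\delta$ we use a predual of $S(A)$. The continuous dual $H^\vee$ is a right module over
$E[[I]]:=\co_E[[I]][1/p]$, and any Banach representation $A$ of $I$ is a left module \cite{ST}. If
the centre $\co^\times$ acts on $A$ by $\omega$, put
\[
\cN(A):=H^\vee\otimes_{E[[I]]}A.
\]

\begin{lemma}\label{lem:N}
(1) The functor $\cN$ is exact, and $\cN(A)$ is functorially a direct summand of $A^{\oplus m}$.
Its continuous dual is $S(A)$. In particular $S$ is exact.

(2) $\Gal_F$ and $\cH(K^p)$ act on $\cN(A)$ by continuous operators, and the Galois orbit maps are
continuous. Whenever $U$ is defined on $S(A)$, it is the transpose of a compact operator on
$\cN(A)$, again denoted by $U$. For $A=A_\delta$ these operators are $R$-linear, and compactness is
meant over $R$.
\end{lemma}
\begin{proof}
By Lem.~\ref{lem:inj}, $H^\vee$ is a summand of $E[[K]]^{\oplus m}$. So
$H^\vee\otimes_{E[[K]]}A$ is exact in $A$ and is a summand of $A^{\oplus m}$. Its dual is
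$\Hom_K(A,H)$ under $\langle\mu\otimes\Phi,f\rangle=\mu(f(\Phi))$, because
$\Hom_K(A,\cC(K,E))=A^\vee$. Taking coinvariants, respectively invariants, under the finite group
$I/K\co^\times$ gives (1). The exactness of $S$ follows by Hahn--Banach.

By this description there are finitely many $\mu_i\in H^\vee$ such that each $x\in\cN(A)$ equals
$\sum\mu_i\otimes\Phi_i(x)$, with $\Phi_i$ continuous and linear. Moreover $\mu\otimes\Phi$ is
continuous in $\Phi$, and it is continuous in $\mu$ for the weak topology on bounded sets. This
gives the assertions on $\Gal_F$ and $\cH(K^p)$, which act through $H^\vee$. Define
$Ux:=\sum_{i,b}\mu_i\gamma_b\otimes u_b\Phi_i(x)$. This operator is compact because the $u_b$ are,
and $\langle Ux,f\rangle=\langle x,Uf\rangle$.
\end{proof}

\subsection{Classicality}
Let $\delta=\unr(a)\prod\sigma^{-h'_\sigma}$, and suppose that $k'_\sigma:=w+2-2h'_\sigma\geq2$ for
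all $\sigma$. Let $P\subset A_\delta$ be the space of polynomials of degree at most $k'_\sigma-2$
in each $z_\sigma$. It is stable under $I$ and the $u_b$, and $P\cong W(\ul k',w)^\vee|_I$. Its
translates span the locally algebraic subrepresentation
\begin{equation}\label{eq:lalg}
\big(\Ind_{\ol B}^G\unr(a)\otimes\unr(\alpha^2/a)\big)^\infty\otimes W(\ul k',w)^\vee
\subset\bI(\delta).
\end{equation}

\begin{lemma}\label{lem:small}
Suppose that $|\delta(\varpi)|>|\varpi|^{\min(k'_\sigma-1)}$. After a finite extension of $E$, the
Galois module $\Hom_G(\bI(\delta),H)$ is a direct sum of irreducible two-dimensional
representations $\rho'$ satisfying
\[
\Hom\big(\cR_E(\delta),D_{\rig}(\rho')\big)\neq0,\qquad \det\rho'_\wp=\det\rho_\wp.
\]
\end{lemma}
\begin{proof}
The operator $u_b$ is a translation, which is an isometry preserving $P$, followed by
$z\mapsto\varpi z$. Its norm on $A_\delta/P$ is therefore at most $|\varpi|^{\min(k'_\sigma-1)}$.
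Since $H$ is unitary, the same bound holds for $U$ on $S(A_\delta/P)$. So $\delta(\varpi)$ is not
an eigenvalue there, and by Lem.~\ref{lem:adj} a map $\bI(\delta)\to H$ is determined by its
restriction to \eqref{eq:lalg}.

By \ref{H2} and \ref{H3}, $\Hom_G(\bI(\delta),H)$ is then a finite sum of representations
$\rho_\pi$ with $\pi_\wp$ a quotient of the smooth induction in \eqref{eq:lalg}. They are
irreducible since they lift $\ol\rho$. By \ref{H4}, the eigenvalue $a$ occurs on $\Ker N$ and
$\Fil^{h'_\sigma}$ is the whole space, so \ref{P3} gives the required map. Both determinants are
crystalline with $\varphi^{d_0}=q\alpha^2$ and all jumps equal to $w+1$.
\end{proof}

\subsection{Families of Galois representations}\label{sec:fam}
Let $\Lambda=E\langle s/p^n\rangle$ be the ring of a closed disc around $s=0$. It is a principal
ideal domain, and \emph{shrinking} means increasing $n$. We use Riesz theory in the following form
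\cite[Thm.~3.3 and \S4]{Bu}.

\begin{quote}
Let $U$ be a compact operator on a direct summand of an orthonormalizable Banach $\Lambda$-module,
and let $a\in E^\times$. After shrinking, the closure of $\Lambda[U]$ contains an idempotent whose
image is finite free and specializes at $s=0$ to the generalized $a$-eigenspace of $U$.
\end{quote}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:family}
Let $\delta:L^\times\to E^\times$ be spherically algebraic. Let $\cA\subset\cH(K^p)$ be a
commutative subalgebra and $\nu:\cA\to E$ a character. Let $X\subset S(A_\delta)$ be the
(finite-dimensional) generalized eigenspace for $U=\delta(\varpi)$ and $\cA=\nu$.
\begin{enumerate}
\item If $X\neq0$, then $\Hom(\cR_E(\delta),D_{\rig}(X))\neq0$.
\item Suppose that $X\cong\rho$, and let $n_\sigma\geq1$ be integers. Then there is
$\psi\in\Hom(L^\times,E)$, equal to $\sum n_\sigma\log_\sigma$ on $\co^\times$, such that
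$\wt\delta:=\delta(1+\epsilon\psi)$ has the following properties.
\begin{enumerate}
\item Every $f\in X$, viewed as a map on $\epsilon A_{\wt\delta}\cong A_\delta$, extends to a
$G$-map $\bI(\wt\delta)\to H$.
\item There are a deformation $\wt\rho$ of $\rho_\wp$ to $E[\epsilon]$ with constant determinant
and a map $\cR_{E[\epsilon]}(\wt\delta)\to D_{\rig}(\wt\rho)$ which is non-zero modulo $\epsilon$.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), take all $n_\sigma=1$. On a small disc the character
$\kappa:=\delta\cdot\exp(s\sum n_\sigma\log_\sigma)$ of $\co^\times$ takes values in
$\Lambda^\times$ and satisfies our analyticity condition, so $A_\kappa$ is defined.

\emph{The family.} By Lem.~\ref{lem:N}, Riesz theory applies to $U$ on $\cN(A_\kappa)$ and the
eigenvalue $\delta(\varpi)$. On the resulting free module, $\cA$ generates a finite commutative
$\Lambda$-algebra. The local ring of the rigid disc at $0$ is henselian, so after shrinking the
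idempotent of $\nu$ lifts to this algebra. We obtain a finite free direct summand $\cN'$ of
$\cN(A_\kappa)$, cut out by an idempotent which commutes with $U$ and $\Gal_F$. Put
\[
M:=\Hom_\Lambda(\cN',\Lambda).
\]
This is a continuous representation of $\Gal_F$, and $M/sM=X$. Shrinking again, we make $U$
invertible on $M$. For an $E$-point $j$ of the disc we have
$\cN(A_\kappa)/(s-j)=\cN(A_{\kappa_j})$. So the fibre $M_j$ embeds in $S(A_{\kappa_j})$,
compatibly with $U$ and $\Gal_F$.

\emph{Periods.} Let $Q$ be a monic irreducible factor of the characteristic polynomial of $U$ on
$M$, and put $\Lambda':=\Lambda[u]/Q(u)$. This is a one-dimensional affinoid domain, finite free
over $\Lambda$, in which $u$ is a unit. Extend $\kappa$ to $\Delta:L^\times\to\Lambda'^\times$ by
$\Delta(\varpi):=u$, and put
\[
D:=D_{\rig}(M\otimes_\Lambda\Lambda')\otimes\cR_{\Lambda'}(\Delta^{-1}).
\]
Let $j$ be a positive integer in the disc, divisible by the number of roots of unity in $L$. Let
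$x\in\Spm\Lambda'$ lie above $j$. Then $\kappa_j=\delta\prod\sigma^{jn_\sigma}$ on $\co^\times$.
Hence $\Delta_x$ is spherically algebraic, and all its weights $k'_\sigma$ tend to infinity with
$j$. On the other hand $|u(x)|$ is bounded below, because $u$ is a unit. So for large $j$,
Lem.~\ref{lem:small} applies to $\Delta_x$ over the residue field $k(x)$.

The $u(x)$-eigenspace of $U$ in $M_j\otimes k(x)$ is non-zero, and by Lem.~\ref{lem:adj} it lies in
$\Hom_G(\bI(\Delta_x),H\otimes k(x))$. After extension of scalars, $M_j$ therefore contains one of
the representations $\rho'$ of Lem.~\ref{lem:small}. It follows that $H^0(D_x)\neq0$.

Let $\partial:C^0\to C^1$ be the first map of the complex attached to $D$ by \ref{P2}. The points
at which $\partial$ is not injective form a Zariski closed subset of the irreducible curve
$\Spm\Lambda'$. We have shown that this subset is infinite, so it is the whole curve. The only
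point above $s=0$ is given by $u=\delta(\varpi)$, and there $H^0(D_x)\neq0$ is assertion (1).

\emph{Rank two.} Suppose that $X\cong\rho$. By Burnside's theorem and Nakayama's lemma, $\Gal_F$
spans $\End(M)$ after localization at the prime $(s)$. Since $U$ commutes with $\Gal_F$, it is a
scalar. Thus $\Lambda'=\Lambda$, and $U=u$ on $M$. Define $\wt\delta=\delta(1+\epsilon\psi)$ and
$\wt\rho$ as the reductions of $\Delta$ and $M|_{\Gal_L}$ modulo $s^2$, with $\epsilon=s$.

For infinitely many $j$, the fibre $M_j$ is one of the $\rho'$ above, so $\det M|_{\Gal_L}$ is
constant. The kernel $H^0(D)$ of $\partial$ is non-zero, since all maximal minors of $\partial$
vanish. It is saturated in $C^0$, so it contains an element which is non-zero modulo $s$. This
proves (b).

Finally, $\cN'/s^2$ is a direct summand of $\cN(A_{\wt\delta})$ on which $U=\wt\delta(\varpi)$. By
Lem.~\ref{lem:adj}, its $E$-linear dual consists of $G$-maps $\bI(\wt\delta)\to H$. Restricting
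these maps to $\epsilon A_{\wt\delta}$ is dual to the injection $s:\cN'/s\to\cN'/s^2$. The
restriction therefore has image $(\cN'/s)^\vee=X$, which proves (a).
\end{proof}

\section{$\cL$-invariants and local-global compatibility}
\subsection{Fontaine--Mazur $\cL$-invariants}
Let $e_1$ generate the part of $D_{\st}(\rho_\wp)$ on which $\varphi^{d_0}=q\alpha$. By
non-criticality, the Hodge line at $\sigma$ is spanned by $e_{1,\sigma}+\cL_\sigma Ne_{1,\sigma}$
for a unique $\cL_\sigma\in E$. These scalars are unchanged by crystalline twists. Their signs
depend on the usual conventions $N\log[p^\flat]=-1$ and $\log p=0$ for $B_{\st}$, as in \cite{Co}.
Put
\[
\Psi:=\bigoplus_\sigma E\cdot(\log_\sigma-\cL_\sigma v_p)\subset\Hom(L^\times,E).
\]

\begin{lemma}[Greenberg--Stevens, Colmez, Zhang]\label{lem:GS}
Let $\wt\rho$ be a deformation of $\rho_\wp$ to $E[\epsilon]$ with constant determinant, and let
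$\psi\in\Hom(L^\times,E)$. If some map
$\iota:\cR_{E[\epsilon]}(\delta_\rho(1+\epsilon\psi))\to D_{\rig}(\wt\rho)$ is non-zero modulo
$\epsilon$, then $\psi\in\Psi$.
\end{lemma}
\begin{proof}
Under \ref{P3}, the reduction of $\iota$ is the inclusion of $\Ker N$, which is strict by
non-criticality. Its cokernel is therefore $\cR_E(\delta')$, where
$\delta'=\unr(q\alpha)\prod\sigma^{1-k_\sigma-h_\sigma}$. As a map of modules, $\iota$ is split
injective modulo $\epsilon$, hence split injective. Taking determinants shows that its cokernel is
$\cR_{E[\epsilon]}(\delta'(1-\epsilon\psi))$.

We have $\delta_\rho/\delta'=\chi_{\cyc}\prod\sigma^{k_\sigma-2}$. Twist $D_{\rig}(\wt\rho)$ by the
inverse of the cokernel, and push out along the inclusion
$\cR_E(\prod\sigma^{k_\sigma-2})\subset\cR_E$. By \ref{P1}, the resulting extension is a class in
$H^1(\Gal_L,\chi_{\cyc}(1+2\epsilon\psi))$. Let $c\in H^1(\Gal_L,E(1))$ be its reduction. Since $c$
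lifts, the obstruction $2\psi\cup c$ vanishes. By Kummer theory, $c$ is the class of some
$\sum x_i\otimes c_i\in L^\times\otimes_\Z E$, with $x_i\in\co$. By local reciprocity, the
vanishing means that $\psi(c):=\sum c_i\psi(x_i)=0$.

It remains to express the $\cL_\sigma$ in terms of $c$. Let $\varrho_c$ be the extension of $E$ by
$E(1)$ with class $c$. The push-out map $D_{\rig}(\rho_\wp)(\delta'^{-1})\to D_{\rig}(\varrho_c)$
induces an isomorphism of $(\varphi,N)$-modules which preserves $\Fil^0$. On both sides $\Fil^0$ is
a line at each $\sigma$. So $\varrho_c$ is non-crystalline and has the same $\cL$-invariants as
$\rho_\wp$.

Choose compatible systems $x_i^\flat$ of $p$-power roots of the $x_i$, and put
$y:=\sum\log[x_i^\flat]\otimes c_i\in B_{\st}\otimes E$. With $t$ Fontaine's period and $c(g)$ the
Kummer cocycle,
\[
gy=y+c(g)t,\qquad\varphi y=py,\qquad Ny=-v_p(c),\qquad
y\equiv\sum\log x_i\otimes c_i\pmod{\Fil^1}.
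\]
Take a basis of $\varrho_c$ with $g\xi_0=\chi_{\cyc}(g)\xi_0$ and $g\xi_1=\xi_1+c(g)\xi_0$. Then
$e:=t^{-1}\xi_0$ and $e':=\xi_1-ye$ form a basis of $D_{\st}(\varrho_c)$. We have
$\varphi e=p^{-1}e$, $\varphi e'=e'$ and $Ne'=v_p(c)e$, and $\Fil^0$ is spanned at $\sigma$ by
$e'_\sigma+\log_\sigma(c)e_\sigma$. Hence $v_p(c)\neq0$ and $\cL_\sigma=\log_\sigma(c)/v_p(c)$. So
$\Psi$ is exactly the hyperplane of characters vanishing on $c$, and it contains $\psi$.
\end{proof}

\subsection{$\cL$-invariants and locally $\Q_p$-analytic representations}\label{sec:rep}
Put $\chi:=\delta_\rho\otimes\omega\delta_\rho^{-1}$. The polynomials on $L$ of degree at most
$k_\sigma-2$ in each $z_\sigma$ form a copy of $V$ in $\bI(\delta_\rho)$. By \eqref{eq:lalg}, the
quotient $\Sigma:=\bI(\delta_\rho)/V$ contains $\St_\rho$.

For a subspace $\Psi'\subset\Hom(L^\times,E)$, let $\mathrm{diag}(t_1,t_2)\in T$ act on
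$E\oplus\Psi'$ by $(x,\psi)\mapsto(x+\psi(t_1/t_2),\psi)$. There is an exact sequence
\[
0\lra\bI(\delta_\rho)\lra\big(\Ind_{\ol B}^G\chi\otimes(E\oplus\Psi')\big)^{\an}
\xrightarrow{\ \mathrm{pr}\ }\bI(\delta_\rho)\otimes\Psi'\lra0.
\]
Following \cite[\S4.2]{Sch}, put $\Sigma(\Psi'):=\mathrm{pr}^{-1}(V\otimes\Psi')/V$. It is an
extension of $V\otimes\Psi'$ by $\Sigma$, with central character $\omega$. In the notation of
\cite{Di1},
\[
\Sigma(\Psi)=\Sigma(\ul k,w;\alpha;\ul\cL),\qquad
\Sigma\big(E(\log_\tau-\cL_\tau v_p)\big)=\Sigma(\ul k,w;\alpha;\cL_\tau).
\]
If $(\psi_i)$ is any basis of $\Psi'$, then $\Sigma(\Psi')$ is by construction the amalgamated sum
of the $\Sigma(E\psi_i)$ over $\Sigma$. For $\psi\neq0$, the map $(x,y\psi)\mapsto y+x\epsilon$
gives an inclusion
\begin{equation}\label{eq:dual}
\Sigma(E\psi)\subset\bI\big(\delta_\rho(1+\epsilon\psi)\big)/\epsilon V.
\end{equation}

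We quote one fact from local representation theory: $\Sigma$ has finite length and socle $\St_\rho$
\cite{Sch}. It is needed only for the injectivity assertion of the theorem.

\begin{lemma}\label{lem:socle}
The socle of $\Sigma(\Psi')$ is $\St_\rho$.
\end{lemma}
\begin{proof}
An irreducible subrepresentation not contained in $\Sigma$ is isomorphic to $V$. Its preimage $V'$
in the induced representation is a self-extension of $V$ with central character $\omega$. By Weyl's
theorem, $V'=V\otimes\Hom_{\mathfrak{sl}_2(L)}(V,V')$. The second factor is a self-extension of the
trivial representation of $\mathrm{PGL}_2(L)$, so it splits. Thus $T$ acts semisimply on $V'$, and
evaluation at $1$ maps $V'$ into the $T$-socle $\chi\otimes E$ of $\chi\otimes(E\oplus\Psi')$. As
$V'$ is $G$-stable, this forces $V'\subset\bI(\delta_\rho)$, a contradiction.
\end{proof}

\subsection{Local-global compatibility}
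The following statement contains Thm.~\ref{thm:intro}, and also its variant in \cite[\S4.3]{Di1}
for a single embedding $\tau$.

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}, and let $\Psi'$ be a subspace of $\Psi$. Restriction is a bijection
\[
\Hom_G\big(\Sigma(\Psi'),\widehat\Pi(\rho)_{\an}\big)\xrightarrow{\ \sim\ }
\Hom_G\big(\St_\rho,\widehat\Pi(\rho)_{\an}\big).
\]
The resulting map $\Sigma(\Psi')^{\oplus r}\to\widehat\Pi(\rho)_{\an}$ is injective, and it is
bijective on locally algebraic vectors.
\end{theorem}

We first extend maps from $\St_\rho$ to $\Sigma$, and then from $\Sigma$ to $\Sigma(\Psi)$. Put
$A:=A_{\delta_\rho}$, with its polynomial subspace $P$. Write $S(\cdot)_\rho$ for the generalized
eigenspace in $S(\cdot)$ for $U=\delta_\rho(\varpi)$ and $\cH^p=\lambda$. By Lem.~\ref{lem:N} and
the Riesz decomposition of a compact operator, it is a functorial finite-dimensional direct summand
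of $S(\cdot)$. In particular $S(\cdot)_\rho$ is exact.

\begin{proposition}\label{prop:noncrit}
The two restriction maps
\[
S(A)_\rho\longleftarrow\Hom_G(\Sigma,H[\lambda])\lra\Hom_G(\St_\rho,H[\lambda])=\rho\otimes Y
\]
are bijective.
\end{proposition}
\begin{proof}
Fix $\sigma$ and put $\delta_\sigma:=\delta_\rho\sigma^{1-k_\sigma}$. By \eqref{eq:action} and
Bol's identity, $(\partial/\partial z_\sigma)^{k_\sigma-1}$ defines the usual intertwining operator
$\theta_\sigma:\bI(\delta_\rho)\to\bI(\delta_\sigma)$. It is surjective, because locally analytic
functions have local primitives, and hence it is open. Since $\theta_\sigma$ does not increase
supports, its kernel is spanned by the translates of $A^\sigma:=A\cap\Ker\theta_\sigma$. The space
$A^\sigma$ consists of the series of degree at most $k_\sigma-2$ in $z_\sigma$.

We claim that $S(A/A^\sigma)_\rho=0$. Otherwise this space contains a common eigenvector of $U$ and
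$\cH^p$. By Lem.~\ref{lem:adj}, the eigenvector extends to a map $\bI(\delta_\rho)\to H[\lambda]$.
This map kills $\Ker\theta_\sigma$, so it gives a non-zero map $\bI(\delta_\sigma)\to H[\lambda]$.
The space $X$ of Prop.~\ref{prop:family} for $(\delta_\sigma,\cH^p,\lambda)$ is therefore non-zero.
Part (1) of that proposition and Lem.~\ref{lem:JH} yield a non-zero map
$\cR_E(\delta_\sigma)\to D_{\rig}(\rho_\wp)$. By \ref{P3}, the $\sigma$-component of $\Ker N$ then
lies in $\Fil^{h_\sigma+k_\sigma-1}$. This contradicts non-criticality and proves the claim.

The map $A/P\to\bigoplus_\sigma A/A^\sigma$ is an isometric embedding, as one sees on monomials. By
exactness, $S(A/P)_\rho=0$ and $S(A)_\rho\cong S(P)_\rho$.

By \ref{H2}, $S(P)\subset H^1(K^p,W(\ul k,w))^I_{\ol\rho}$. Since $\dim\St^I=1$, \ref{H3} and
\ref{H4} give $\dim S(P)_\rho\leq2r$. Restriction along the non-zero map $P\to\St_\rho$ embeds the
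$2r$-dimensional space $\Hom_G(\St_\rho,H[\lambda])$ in $S(P)$, and $U=\delta_\rho(\varpi)$ on the
image by \eqref{eq:cut}. The image is thus all of $S(P)_\rho$.

It follows that $U$ and $\cH^p$ act by scalars on $S(A)_\rho$. By Lem.~\ref{lem:adj},
$S(A)_\rho=\Hom_G(\bI(\delta_\rho),H[\lambda])$. This equals $\Hom_G(\Sigma,H[\lambda])$, because
$\Hom_G(V,H)=0$. Restriction to $P$ now identifies each of the three spaces in the statement with
$S(P)_\rho$.
\end{proof}

\begin{proposition}\label{prop:ext}
Every $f\in\Hom_G(\Sigma,H[\lambda])$ extends to a $G$-map $\Sigma(\Psi)\to H$.
\end{proposition}
\begin{proof}
By Prop.~\ref{prop:noncrit}, $\Hom_G(\Sigma,H[\lambda])=S(A)_\rho=\rho\otimes Y$, compatibly with
$\Gal_F$ and $\cH(K^p)$. By linearity we may assume that $f\in\rho\otimes y$ for some non-zero
$y\in Y$. Since $Y$ is absolutely simple, some $\eta\in\cH(K^p)$ acts on $Y$ as a projector onto
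$Ey$. The algebra $\cA:=\cH^p[\eta]$ is commutative, because $\cH^p$ is central. Let $\nu$ be its
character on $Ey$. The space $X$ of Prop.~\ref{prop:family} for $(\delta_\rho,\cA,\nu)$ is then
$\rho\otimes y\cong\rho$.

Choose integers $n_\sigma\geq1$, and let $\psi$ be given by Prop.~\ref{prop:family}(2). By (b) and
Lem.~\ref{lem:GS}, $\psi$ lies in $\Psi$. Its restriction to $\co^\times$ then shows that
\[
\psi=\sum_\sigma n_\sigma(\log_\sigma-\cL_\sigma v_p).
\]
By (a), there is a map $\bI(\delta_\rho(1+\epsilon\psi))\to H$ which agrees with $f$ on
$\epsilon A$, and hence on $\epsilon\bI(\delta_\rho)$. It kills $\epsilon V$, so by
\eqref{eq:dual} it extends $f$ to $\Sigma(E\psi)$.

Do this for $d$ linearly independent vectors $(n_\sigma)$ of positive integers. The resulting
characters $\psi$ form a basis of $\Psi$, and the $d$ extensions of $f$ glue to a map on the
amalgamated sum $\Sigma(\Psi)$.
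\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Prop.~\ref{prop:noncrit}, a map $\St_\rho\to H[\lambda]$ extends uniquely to
$\Sigma\to H[\lambda]$. By Prop.~\ref{prop:ext}, it extends further to a map
$\wt f:\Sigma(\Psi')\to H$. Any map $\Sigma(\Psi')\to H$ which vanishes on $\Sigma$ factors through
$V\otimes\Psi'$, so it is zero by \eqref{eq:class}. This shows that $\wt f$ is unique. Applied to
$(h-\lambda(h))\wt f$ for $h\in\cH^p$, it also shows that $\wt f$ takes values in $H[\lambda]$.
Hence restriction is a Galois-equivariant bijection
\[
\Hom_G(\Sigma(\Psi'),H[\lambda])\xrightarrow{\ \sim\ }\Hom_G(\St_\rho,H[\lambda]).
\]
Both $\Sigma(\Psi')$ and $\St_\rho$ have central character $\omega$, and
$\wt H[\lambda]\subset\wt H_{\ol\rho}$. So we may replace $H[\lambda]$ by $\wt H[\lambda]$.
Applying $\Hom_{\Gal_F}(\rho,\cdot)$ gives the first assertion, since maps from locally analytic
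representations land in the locally analytic vectors.

By \eqref{eq:class}, the resulting map $\Sigma(\Psi')\otimes Y\to\widehat\Pi(\rho)_{\an}$ sends
$\St_\rho\otimes Y$ isomorphically onto $\widehat\Pi(\rho)_{\mathrm{lalg}}$. It is injective by
Lem.~\ref{lem:socle}, and it is therefore bijective on locally algebraic vectors.
\end{proof}

\end{document}
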